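\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\St}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nobreak\smallskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{On the stability and instability of weak solutions\\
of the degenerate compressible Navier-Stokes equations}
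\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the isentropic Navier-Stokes equations with viscosity coefficients
that vanish on vacuum and satisfy the Bresch-Desjardins relation. Besides the
energy and the Bresch-Desjardins entropy, the stability theorem of Mellet and
Vasseur requires a higher moment of the velocity. We remove this requirement,
for every $\gamma>1$, for all weak solutions with continuous density, and we
show that in $\R^N$ the higher moment then comes for free. We also prove that
unconditional stability is false on $\T^3$, for every admissible viscosity and
every $\gamma>1$: there is a sequence of weak solutions, all satisfying both
entropy inequalities and all with the same initial data, whose limit is not a
solution. If the data are allowed to vary, every smooth motion without vacuum
that conserves mass and total momentum is such a limit.
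\end{abstract}

\section{Introduction}

This paper concerns the compactness of the set of weak solutions of
\begin{equation}\label{NS}
\begin{array}{l}
\pa_t\rho+\dv(\rho u)=0,\\[2pt]
\pa_t(\rho u)+\dv(\rho u\otimes u)+\na p=\dv\St,\qquad
\St=h(\rho)\,\DD\na u+g(\rho)\dv u\;I,
\end{array}
\end{equation}
in $\Omega=\R^N$ or $\Omega=\T^N=\R^N/\mathbb Z^N$, with $N=2$ or $3$. Here
$\rho\ge0$ is the density, $u$ the velocity and $p=\rho^\gamma$, $\gamma>1$,
the pressure. For a matrix $G$ we take either $\DD G=\frac12(G+G^T)$ or
$\DD G=G$; all our results hold for both choices.

When $h$ and $g$ are constant, weak solutions with large data were constructed
by Lions \cite{L} and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}.
When the coefficients vanish on vacuum, the bound on $\na u$ is lost. Bresch and
Desjardins \cite{BD} and Bresch, Desjardins and Lin \cite{BDL} found a second
entropy, available when $g=\rho h'-h$, which controls a gradient of the
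density instead. The two entropies bound $\rho u\otimes u$ only in $L^1$.
Mellet and Vasseur \cite{MV} proved the stability of weak solutions that
satisfy a third inequality, for $\int\rho|u|^{2+\delta}$ (a logarithmic moment
in the published version). This needs a uniform bound on the same moment of the
data and, in dimension three, a restriction linking $\gamma$ to $h$.

Solutions with such a moment were constructed by Vasseur and Yu \cite{VY} and
by Li and Xin \cite{LX}. Lacroix-Violet and Vasseur \cite{LV} then introduced
solutions that are renormalized in the velocity, and proved their existence and
stability on the torus for $h=\rho$ without any extra moment. Bresch, Vasseur
and Yu \cite{BVY} extended this to a class of viscosities containing
$h=\rho^\alpha$, $2/3<\alpha<4$. Each of these stability results asks more of
the solutions than the equations and the two entropy inequalities. This leaves
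the following question.
\begin{quote}
\emph{Are the energy and Bresch-Desjardins inequalities by themselves enough
for a limit of weak solutions to be a weak solution?}
\end{quote}

Our main contribution is a negative answer on $\T^3$, for every admissible
viscosity and every $\gamma>1$ (Theorems \ref{thm:inst} and \ref{thm:h}).
Stability fails even for a sequence issued from one datum, with
$\rho_o\equiv1$ and $u_o\in L^{2+\delta}$. In particular, weak solutions
satisfying both inequalities are not unique.

We also extend the theorem of \cite{MV} (Theorem \ref{thm:stab}). For the
viscosities considered there, the answer to the question is positive as soon as
each density is continuous. No modulus of continuity, no third inequality, no
extra moment of the data and no restriction on $\gamma$ are needed. In $\R^N$
we retain the strong convergence of $\sqrt{\rho}\,u$, because a local bound on
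$\rho|u|^{2+\delta}$ follows from the two entropies. Whether continuity can be
dropped when $N=2$ is not settled here, and our counterexamples are periodic.

The counterexamples are built by convex integration, in the spirit of Nash
\cite{N} and of De Lellis and Sz\'ekelyhidi \cite{DS}. For viscous fluids this
method was developed by Buckmaster and Vicol \cite{BV}. For non-uniqueness in
compressible flows with non-degenerate dissipation, see \cite{LQZZ} and the
recent preprints \cite{P1,P2}. The difficulty here is to keep the dissipation
and the gradient of the density bounded. We use two facts. A droplet that
translates rigidly through vacuum carries kinetic energy and dissipates
nothing. In dimension three a segment has zero capacity, so an almost empty
channel can be opened around it at a negligible cost in entropy. Fast droplets
oscillating in such channels produce any positive Reynolds stress. Moving
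localized building blocks were used for the incompressible Euler equations by
Bru\`e, Colombo and Kumar \cite{BCK}.

The assumptions and results are stated in Section \ref{sec:main}, and the a
priori estimates in Section \ref{sec:est}. Theorem \ref{thm:stab} is proved in
Section \ref{sec:stab} and the other two theorems in Section \ref{sec:inst}.
The construction of the droplets is postponed to Section \ref{sec:drop}.

\section{Notations and main results}\label{sec:main}

We write $m=\rho u$, $(\na u)_{ij}=\pa_ju_i$ and $\jp x=(1+|x|^2)^{1/2}$.

\step{Conditions on $h(\rho)$ and $g(\rho)$:}
Throughout, $h\in C^2(0,\infty)$ is positive and, for some
$\alpha\in(1-1/N,1]$,
\begin{equation}\label{hyp}
g=\rho h'-h,\qquad \alpha h\le\rho h'\le Ch,\qquad \rho|h''|\le Ch'.
\end{equation}
Every power of $\rho$ with exponent larger than $1-1/N$ is allowed. These are
the conditions of \cite{MV}, without the lower bound $h'\ge\nu>0$ and without
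the growth condition imposed there when $N=3$, $\gamma\ge3$. They give
$h\le C\rho^\alpha$ for $\rho\le1$, $h\ge c\rho^\alpha$ for $\rho\ge1$,
$|g|\le Ch$ and $|g'|\le Ch'$. We define $\psi$ and $\varpi$ by
\[
\psi'=h'/\sqrt\rho,\qquad \varpi'=(\gamma h'\rho^{\gamma-2})^{1/2},\qquad
\psi(0)=\varpi(0)=0 .
\]
Then $\psi$ is comparable to $h/\sqrt\rho$, and $\varpi^2$ to
$h\rho^{\gamma-1}$.

\step{Notion of weak solutions:}
We set $u=0$ on $\{\rho=0\}$. As usual, $\sqrt h\,\na u$ stands for a matrix
field $G$, vanishing on $\{\rho=0\}$, such that
\begin{equation}\label{G}
\na(h(\rho)u)=\sqrt{h(\rho)}\,G+\sqrt\rho\,u\otimes\na\psi(\rho).
\end{equation}
A \emph{weak solution} on $[0,T]$ is a pair $(\rho,u)$ for which
\[
\cN=\operatorname*{ess\,sup}_{t}\int\big(\rho+\rho^\gamma+\rho|u|^2
+|\na\psi(\rho)|^2\big)dx+\int_0^T\!\!\int\big(|G|^2+|\na\varpi(\rho)|^2\big)dx\,dt
\]
is finite and (\ref{NS}), with initial data $(\rho_o,m_o)$, holds in the sense
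of distributions, where $\St=\sqrt h\,\DD G+(g/\sqrt h)\tr G\,I$. By Lemma
\ref{lem:chain}, the viscous terms agree with those of \cite{MV}. Let
\begin{align*}
\cE(t)&=\int\Big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}\Big)dx
+\int_0^t\!\!\int\Big(|\DD G|^2+\frac gh(\tr G)^2\Big),\\
\cB(t)&=\int\Big(\frac12|\sqrt\rho\,u+\na\psi(\rho)|^2
+\frac{\rho^\gamma}{\gamma-1}\Big)dx
+\int_0^t\!\!\int\Big(|\na\varpi(\rho)|^2+(\DD G-G^T):G\Big).
\end{align*}
Both are constant for smooth solutions. An \emph{entropy solution} is a weak
solution for which $\cE$ and $\cB$ are nonincreasing on $[0,T]$, up to a null
set of positive times; the values at $t=0$ are computed from the data. These are
the first two entropy inequalities of \cite{MV}, where the nonnegative term
$(\DD G-G^T):G$ is discarded.

Split the pressure into $p_1=\min(p,1)$ and $p_2=(p-1)_+$. Following
\cite{LV}, up to this splitting, we call a weak solution \emph{renormalized
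with constant $C_0$} if for every $\beta\in C_c^\infty(\R^N)$ the distribution
\begin{equation}\label{ren}
R_\beta=\pa_t(\rho\beta(u))+\dv\big(\rho u\beta(u)-(\St-p_1I)^T\na\beta(u)\big)
+\na\beta(u)\cdot\na p_2
\end{equation}
is a measure on $(0,T)\times\Omega$ of total variation at most
$C_0\|\na^2\beta\|_\infty$.

\step{Main results:}

\begin{thm}\label{thm:stab}
Assume $\gamma>1$ and (\ref{hyp}). Let $(\rho_n,u_n)$ be weak solutions with
$\sup_n\cN(\rho_n,u_n)<\infty$, whose data converge in $L^1$ to
$(\rho_o,m_o)$. Up to a subsequence, $\rho_n\to\rho$ in $C([0,T];L^1_{loc})$
and $\rho_nu_n\to\rho u$ in $L^1(0,T;L^1_{loc})$. Consider the properties
\begin{itemize}
\item[(a)] $\displaystyle\lim_{A\to\infty}\limsup_{n}\int_0^T\!\!\int_K
\rho_n|u_n|^21_{\{|u_n|>A\}}=0$ for every compact $K\subset\Omega$;
\item[(b)] $\sqrt{\rho_n}\,u_n\to\sqrt\rho\,u$ strongly in $L^2(0,T;L^2_{loc})$;
\item[(c)] $(\rho,u)$ is a weak solution with data $(\rho_o,m_o)$.
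\end{itemize}
\begin{enumerate}
\item We have (a)$\Leftrightarrow$(b)$\Rightarrow$(c). In $\R^N$ the three
properties are equivalent.
\item Suppose that $h(\rho)\ge c\rho$ for $\rho\le1$ and that each $\rho_n$ is
continuous on $(0,T)\times\Omega$. More generally, suppose that the solutions
are renormalized with a common constant. Then (c) holds and the limit is
renormalized. If $\Omega=\R^N$, then (b) holds too, and for some
$\delta=\delta(N,\gamma,\alpha)>0$,
\begin{equation}\label{moment}
\sup_n\int_0^T\!\!\int\frac{\rho_n|u_n|^{2+\delta}}{\jp x^{3}}\,dx\,dt<\infty .
\end{equation}
\end{enumerate}
If the $(\rho_n,u_n)$ are entropy solutions, the limit satisfies
$\cE(t)\le\liminf\cE_n(0)$ and $\cB(t)\le\liminf\cB_n(0)$ for almost every $t$.
\end{thm}

\begin{remark}
The bound on $\cN$ follows from the entropy inequalities when the mass, energy
and entropy of the data are bounded. The moment bound of \cite{MV} implies (a).
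If $h'\ge\nu$, then $\rho_n$ is bounded in $L^\infty(L^3)$ and so converges in
$C([0,T];L^{3/2}_{loc})$, as in \cite{MV}. On the torus, (b) can fail in part 2:
take $\rho_n=n^{-2}$, $u_n=ne_1$.
\end{remark}

The next theorem shows that (c) does not hold unconditionally.

\begin{thm}\label{thm:inst}
Let $\Omega=\T^3$ and assume $\gamma>1$ and (\ref{hyp}). There exist
$T,\delta>0$, $u_o\in L^{2+\delta}(\T^3)$ and entropy solutions
$(\rho_n,u_n)$ on $[0,T]$, all with initial data $(1,u_o)$, such that
\begin{equation}\label{conv}
(\rho_n,\rho_nu_n)\to(\rho,\rho u)\ \text{ in }C([0,T];L^1),\qquad
\psi(\rho_n)\to\psi(\rho)\ \text{ in }C([0,T];H^1),
\end{equation}
where $(\rho,u)$ is smooth for $t>0$, satisfies $\frac12\le\rho\le2$, and is
not a solution of (\ref{NS}). The $\rho_n$ are uniformly bounded and positive
almost everywhere, and $\sqrt{\rho_n}\,u_n\in C([0,T];L^2)$.
\end{thm}

These data satisfy all the assumptions of \cite{MV}. If the data may vary with
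$n$, nothing of the momentum equation survives in the limit except its mean.

\begin{thm}\label{thm:h}
Let $\Omega=\T^3$, $T>0$, and assume $\gamma>1$ and (\ref{hyp}). A smooth pair
$(\rho,u)$ on $[0,T]\times\T^3$ with $\rho>0$ is the limit, in the sense of
(\ref{conv}), of entropy solutions with uniformly bounded $\cN$ if and only if
$\pa_t\rho+\dv(\rho u)=0$ and $\int\rho u\,dx$ is constant.
\end{thm}

\begin{remark}
Let $W\ge1$ be nondecreasing. By Theorems \ref{thm:stab} and \ref{thm:inst}, an
additional uniform bound on $\iint\rho|u|^2W(|u|)$ guarantees the stability of
entropy solutions on $\T^3$ if and only if $W$ is unbounded.
\end{remark}

\section{Entropy inequalities and a priori estimates}\label{sec:est}

Since $1+Ng/h\ge1-N(1-\alpha)>0$, the dissipation in $\cE$ controls $\DD G$ in
$L^2$. The dissipation in $\cB$ controls $G-G^T$, and mass is conserved. So for
an entropy solution $\cN$ is bounded in terms of $\int\rho_o$, $\cE(0)$ and
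$\cB(0)$. In this section constants depend only on a bound for $\cN$ and on
$T,\gamma,h$. We fix $\chi\in C_c^\infty(\R^N;[0,1])$, equal to $1$ on the unit
ball, and $\theta_\eps\in C_c^\infty((0,\infty);[0,1])$, equal to $1$ on
$[\eps,1/\eps]$, with $|\rho\theta_\eps'|\le C$.

\begin{lemma}\label{lem:int}
There is $\bar\gamma>\gamma+1-\alpha$ such that
\[
\|\psi(\rho)1_{\{\rho\ge1\}}\|_{L^\infty(L^2\cap L^6)}
+\iint_{\{\rho\ge1\}}\rho^{\bar\gamma}\le C .
\]
Moreover $|\na p_2|\le C\rho^{(\gamma+1-\alpha)/2}1_{\{\rho\ge1\}}|\na\varpi(\rho)|$.
Hence $h(\rho)$ is bounded in $L^\infty(L^{3/2}_{loc})$, and $p$ and $\na p_2$
are bounded in $L^q((0,T)\times\Omega)$ for some $q>1$.
\end{lemma}

\begin{proof}
We have $|\{\rho\ge A\}|\le\cN/A$. Fix $A\ge\max(1,2\cN)$ and apply the
Sobolev-Poincar\'e inequality to $(\psi(\rho)-\psi(A))_+$ and
$(\varpi(\rho)-\varpi(A))_+$. On $\{\rho\ge1\}$ this bounds $\psi(\rho)$ in
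$L^\infty(L^6)$ and $\varpi(\rho)$ in $L^2(L^6)$. If $N=2$, any finite exponent
can replace $6$, and any $\bar\gamma$ works since
$\psi\ge c\rho^{\alpha-1/2}$ there. If $N=3$, H\"older's inequality bounds
$\iint_{\{\rho\ge1\}}\varpi^2p^{2/3}$, and we take
$\bar\gamma=5\gamma/3+\alpha-1$. This is large enough because
$\gamma/3+\alpha>1$. Finally, $(p'/\varpi')^2=\gamma\rho^\gamma/h'$ and
$h\le C\sqrt\rho\,\psi$.
\end{proof}

\begin{lemma}\label{lem:chain}
If $\cN<\infty$, then (\ref{G}) holds if and only if
\begin{equation}\label{chain}
\na F(\rho,u)=\pa_\rho F\,\frac{\na\psi(\rho)}{\psi'(\rho)}
+\frac{G^T\na_uF}{\sqrt{h(\rho)}}
\quad\text{for all }F\in C^1_c((0,\infty)\times\R^N).
\end{equation}
In that case
$\dv(gu)=(g/\sqrt h)\tr G+(g'/h')\sqrt\rho\,u\cdot\na\psi(\rho)$.
\end{lemma}

\begin{proof}
Under (\ref{G}), $F(\rho,u)$ is a $C_c^1$ function of
$(\psi(\rho),h(\rho)u)\in W^{1,1}_{loc}$, and (\ref{chain}) is the chain rule.
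Conversely, take $F=h(\rho)u_i\theta_\eps(\rho)\chi(\eps u)$ and let
$\eps\to0$. The right side is dominated by
$C(\sqrt\rho|u||\na\psi|+\sqrt h|G|)$. The same argument applies with $g$ in
place of $h$.
\end{proof}

The proof of the next lemma is given in Appendix \ref{app}.

\begin{lemma}\label{lem:ren}
Let $(\rho,u)$ be a weak solution with $\rho$ continuous on
$(0,T)\times\Omega$. Assume either that $h(s)\ge cs$ for $s\le1$, or that
$\rho>0$ everywhere and $h(s)\ge cs^{2\gamma-1}$ for $s\le1$. Then $(\rho,u)$
is renormalized, with $C_0\le C$.
\end{lemma}

The gain of integrability in $\R^N$ is a dispersive effect. We use the
multiplier of the kinetic moment lemma of Lions and Perthame \cite{LP}.

\begin{lemma}\label{lem:moment}
Let $0<\delta\le1/2$ satisfy $\gamma+1-\alpha\le(1-\delta)\bar\gamma$. A
renormalized solution in $\R^N$ satisfies
$\iint\rho|u|^{2+\delta}\jp x^{-3}\le C(1+C_0)$.
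\end{lemma}

\begin{proof}
Let $\beta_i(u)=u_i\jp u^\delta\chi(\eps u)$. Uniformly in $\eps\le1$,
$|\beta_i|\le\jp u^2$, $|\na\beta_i|\le C\jp u^\delta$ and
$|\na^2\beta_i|\le C$. Test $R_{\beta_i}$ with $\vartheta(t)\phi_i(x)$, where
$\phi=\chi(x/L)\,x/\jp x$, $L\ge1$, $\vartheta\in C_c^\infty((0,T);[0,1])$ and
$\int|\vartheta'|\le2$. Since $|\na\phi|\le C/\jp x$ and $p_1\le\rho$, we get
\[
\Big|\sum_i\iint\vartheta\rho\beta_i\,u\cdot\na\phi_i\Big|
\le C(1+C_0)+C\iint\Big(\frac{h\jp u^{2\delta}}{\jp x^2}
+1_{\{\rho\ge1\}}\rho^{\gamma+1-\alpha}\jp u^{2\delta}\Big).
\]
Where $\rho\le1$ we have $h\jp u^{2\delta}\le C(\rho\jp u^2)^\alpha$, and
$\jp x^{-2}\in L^{1/(1-\alpha)}$. Where $\rho\ge1$ we have
$h\jp u^{2\delta}\le C\psi\sqrt\rho\jp u$ and
$\rho^{\gamma+1-\alpha}\jp u^{2\delta}\le\rho^{\bar\gamma}+\rho\jp u^2$. So the
last integral is bounded, by Lemma \ref{lem:int}. Let $L\to\infty$, use
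$\na(x/\jp x)\ge\jp x^{-3}I$, and then let $\eps\to0$ and $\vartheta\to1$.
\end{proof}

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

The proof has five steps. We extract subsequences without comment.

\step{Step 1: Convergence of the density and of the pressure.}
The functions $\rho_n(t)$ stay in a compact subset of $L^1_{loc}$, because
$\psi(\rho_n)$ is bounded in $H^1_{loc}$ and $\rho_n$ in $L^\gamma$. Also
$\pa_t\rho_n$ is bounded in $L^\infty(W^{-1,1})$. By Ascoli's theorem
$\rho_n\to\rho$ in $C([0,T];L^1_{loc})$, and we may assume convergence almost
everywhere. By Lemma \ref{lem:int}, $p(\rho_n)$ and $h(\rho_n)$ converge in
$L^1(L^1_{loc})$.

\step{Step 2: Convergence of the momentum.}
Let $F_\eps=\rho u\,\theta_\eps(\rho)\chi(\eps u)$. For $K$ compact,
\[
\|m_n-F_\eps(\rho_n,u_n)\|_{L^1((0,T)\times K)}
\le C_K\big(\eps^{1/2}+\eps^{(\gamma-1)/2}\big),
\]
while $\na F_\eps(\rho_n,u_n)$ is bounded in $L^2$ by (\ref{chain}). So the
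spatial mollifications of $m_n$ approximate $m_n$ in $L^1(L^1_{loc})$,
uniformly in $n$. By the momentum equation, each of them is compact as $n$
varies. Hence $m_n\to m$ in $L^1(L^1_{loc})$ and almost everywhere. Fatou's
lemma, applied to $|m_n|^2/\rho_n$, gives $m=0$ on $\{\rho=0\}$. Thus
$m=\rho u$, and $u_n\to u$ almost everywhere on $\{\rho>0\}$. The continuity
equation passes to the limit. So do the initial conditions, since
$t\mapsto\int m_n\cdot\phi$ is bounded in $H^1(0,T)$ for $\phi\in C_c^\infty$.

\step{Step 3: Convergence of the diffusion terms.}
Let $G$ be the weak limit of $G_n$ multiplied by $1_{\{\rho>0\}}$. The
coefficients in (\ref{chain}) converge boundedly almost everywhere, so
$(\rho,u,G)$ satisfies (\ref{chain}), hence (\ref{G}). Since $\sqrt h$ and
$g/\sqrt h$ converge in $L^2(L^2_{loc})$, we have $\St_n\rightharpoonup\St$.
Weak lower semicontinuity on $\{\rho>0\}$ gives $\cN<\infty$ and the last
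assertion of the theorem.

\step{Step 4: The convective term.}
For fixed $\eps$, $\sqrt{\rho_n}u_n\chi(\eps u_n)$ converges to
$\sqrt\rho\,u\chi(\eps u)$ in $L^2(L^2_{loc})$. This gives
(a)$\Leftrightarrow$(b), and (b)$\Rightarrow$(c) follows from Steps 1--3.

For the converse in $\R^N$ we argue as Feireisl and Hofmanov\'a \cite{FH} do
for the Euler equations. Let $R$ be a weak limit of
$\rho_nu_n\otimes u_n-\rho u\otimes u$. It is a finite measure, positive
semidefinite by Fatou's lemma, whose time marginal is bounded by $C\,dt$. Under
(c), $\dv R=0$. Testing with $\vartheta(t)\,x\chi(x/L)$ and letting
$L\to\infty$ gives $\tr R=0$. So the local $L^2$ norms of $\sqrt{\rho_n}u_n$
converge to those of $\sqrt\rho\,u$. Together with the weak convergence on
$\{\rho>0\}$, this is (b).

\step{Step 5: Proof of part 2.}
By Lemma \ref{lem:ren} the solutions are renormalized with a common constant.
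We pass to the limit in (\ref{ren}) as in \cite{LV}. The factors $\rho\beta$,
$\rho u\beta$, $p_1\na\beta$ converge in $L^1(L^1_{loc})$, and
$\sqrt h\,\na\beta$, $(g/\sqrt h)\na\beta$ converge in $L^2(L^2_{loc})$. In the
last term $\na p_2(\rho_n)$ converges weakly in $L^q$, and $\na\beta(u_n)$ can
be replaced by $\min(\rho_n,1)\na\beta(u_n)$, which converges boundedly almost
everywhere. So the limit satisfies the same bound on $R_\beta$. For
$\beta=u_i\chi(\eps u)$ we have $\|\na^2\beta\|_\infty\le C\eps$, and
$\eps\to0$ gives the momentum equation. In $\R^N$, Lemma \ref{lem:moment} gives
(\ref{moment}), hence (a). \qed

\section{Proof of Theorems \ref{thm:inst} and \ref{thm:h}}\label{sec:inst}

In this section and the next, $\Omega=\T^3$. We call \emph{flow} a smooth pair
$(\rho,u)$ on $(0,T]\times\T^3$, with $\rho$ positive and bounded, such that
\begin{itemize}
\item the continuity equation holds and $\int\rho u$ is constant;
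\item $(\psi(\rho),\sqrt\rho\,u)$ has a limit in $H^1\times L^2$ as $t\to0$,
$\cN<\infty$, and $\cZ:=\cB-\cE$ belongs to $W^{1,1}(0,T)$.
\end{itemize}
Its \emph{force}
\[
f=\pa_t(\rho u)+\dv(\rho u\otimes u)+\na p-\dv\St
\]
is continuous for $t>0$ and has zero mean. We set
\[
\cH(t)=\cE(t)+\int_0^t|\cZ'|.
\]
If $\cH$ is constant, then $\cE'=-|\cZ'|\le0$ and $\cB'=\cZ'-|\cZ'|\le0$. So
this one quantity takes care of both entropy inequalities.

\step{Step 1: The cost of a force.}
Droplets produce only positive stresses, and there is no free pressure to absorb
a multiple of the identity. We therefore measure forces by
\[
\cC(f)=\sup_{\phi\in\cK}\int f\cdot\phi,\qquad
\cK=\Big\{\phi\in C^\infty(\T^3;\R^3):\ \int\phi=0,\ \ \na^s\phi\le I\Big\},
\]
where $\na^s\phi$ is the symmetric gradient. The functional $\cC$ is
nonnegative, sublinear and translation invariant. If $f$ has zero mean, then
$|\int f\cdot\phi|\le\|\na\phi\|_\infty\,\cC(f)$ for all smooth $\phi$.

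\begin{lemma}\label{lem:cost}
(i) $\cK$ is bounded in $L^\infty$, so that $\cC(f)\le C\|f\|_{L^1}$.

(ii) $\sup_{\phi\in\cK}\int\osc_{B(x,r)}\phi\,dx\to0$ as $r\to0$.

(iii) If $f\in L^1$ has zero mean, there is a symmetric positive semidefinite
measure $M$ with $f+\dv M=0$ and $\int\tr M=\cC(f)$.
\end{lemma}

\begin{proof}
(i) For $\phi\in\cK$ we have $(\phi(y)-\phi(x))\cdot(y-x)\le|y-x|^2$ on $\R^3$.
Integrate in $y$ over the unit cube centered at $x+2\xi$, where $|\xi|=1$. As
$\int\phi=0$, this gives $-2\phi(x)\cdot\xi\le C+\|\phi\|_\infty$. Hence
$\|\phi\|_\infty\le C$.

(ii) The map $v(x)=x-\phi(x)$ is monotone. Let $z\in B(x,r)$, and let $\xi$ be
the direction of $v(z)-v(x)$. For $y\in B(z+r\xi,r/2)$,
\[
(v(y)-v(x))\cdot(y-z)\ge(v(z)-v(x))\cdot(y-z)\ge\tfrac r2|v(z)-v(x)|.
\]
Thus $\osc_{B(x,r)}v\le Cr^{-3}\int_{B(x,3r)}|v(y)-v(x)|\,dy$, and it suffices
to show that translations are equicontinuous on $\cK$ in $L^1$. Now
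$I-\na^s\phi\ge0$ has mean trace $3$, so $\na^s\phi$ is bounded in $L^1$. Since
$\Delta\phi=2\dv\na^s\phi-\na\tr\na^s\phi$, the field $\phi$ is the convolution
of $\na^s\phi$ with a fixed integrable kernel. The claim follows.

(iii) On continuous symmetric matrix fields consider the sublinear functional
$Q(A)=\cC(f)\max_x\lambda_{\max}(A(x))$. The linear form
$\na^s\phi\mapsto\int f\cdot\phi$ is well defined and bounded above by $Q$. By
the Hahn-Banach theorem it has an extension $M\le Q$. Then $M(A)\le0$ for
$A\le0$, and $M(\pm I)\le\pm\cC(f)$.
\end{proof}

\step{Step 2: The iteration.}
Let $d$ denote the following distance between flows:
\begin{multline*}
d=\sup_{0<t\le T}\Big(\|\psi(\tilde\rho)-\psi(\rho)\|_{H^1}+\|\tilde m-m\|_{L^1}
+\|\tilde G-G\|_{L^2}\\
+\|\na\varpi(\tilde\rho)-\na\varpi(\rho)\|_{L^2}+|\tilde\cZ'-\cZ'|\Big).
\end{multline*}
The key lemma, proved in Section \ref{sec:drop}, adds a prescribed stress at an
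arbitrarily small distance.

\begin{lemma}\label{lem:drop}
Let $(\rho,u)$ be a flow and $0<2\tau<T$. Let $M$ be a smooth, symmetric,
positive definite matrix field on $[\tau,T]\times\T^3$, and let
$\vartheta\in C^\infty([0,T])$ vanish on $[0,2\tau]$. For every $\eps>0$ there
is a flow $(\tilde\rho,\tilde u)$, equal to $(\rho,u)$ for $t\le\tau$, with
$d\le\eps$ and $\sup\tilde\rho\le\sup\rho+\eps$, such that for each
$t\in[\tau,T]$
\begin{gather*}
\cC(\tilde f-f-\vartheta^2\dv M)\le\eps,\qquad
\Big|\tilde\cH-\cH-\frac{\vartheta^2}2\int\tr M\Big|\le\eps,\\
\|\sqrt{\tilde\rho}\,\tilde u-\sqrt\rho\,u\|_{L^2}^2\le\vartheta^2\int\tr M+\eps,
\qquad|\{\tilde\rho<(1-\eps)\rho\}|\le\eps .
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:iter}
Let $(\rho,u)$ be a flow, and let $\cH_*\in C([0,T])$ be such that
$e=\cH_*-\cH$ satisfies
\begin{equation}\label{sub}
e(0)=0,\qquad\cC(f(t))<2e(t)\quad\text{for }0<t\le T .
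\end{equation}
For every $\eps>0$ there is a weak solution $(\hat\rho,\hat u)$ with the same
initial data, at distance $d\le\eps$, with $\hat\cH=\cH_*$. Moreover
$0<\hat\rho\le\sup\rho+\eps$ almost everywhere, and
$(\psi(\hat\rho),\sqrt{\hat\rho}\,\hat u)\in C([0,T];H^1\times L^2)$.
\end{lemma}

\begin{proof}
We first describe one step. Choose $\tau<T/3$ with $e\le\eps/2$ on $[0,3\tau]$.
Choose $\vartheta$ vanishing on $[0,2\tau]$, with $0\le\vartheta<1$ and
$(1-\vartheta^2)e\le\eps/2$. Let $\eps'>0$. For each $t\ge\tau$, add
$\frac13(2e-\cC(f))I$ to the measure given by Lemma \ref{lem:cost}. Mollifying
in $x$ and using a fine partition of unity in $t$, we obtain a smooth positive
definite $M$ with
\[
\cC(f+\dv M)\le\eps',\qquad\Big|\int\tr M-2e\Big|\le\eps'\qquad\text{on }[\tau,T].
\]
Lemma \ref{lem:drop}, applied with $\eps'$, gives a flow such that on $[\tau,T]$
\[
\cC(\tilde f)\le(1-\vartheta^2)\cC(f)+2\eps',\qquad
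|\tilde e-(1-\vartheta^2)e|\le2\eps'.
\]
The function $(1-\vartheta^2)(2e-\cC(f))$ has a positive minimum on $[\tau,T]$.
So for small $\eps'$ the new flow satisfies (\ref{sub}), with $\tilde e\le\eps$,
$d\le\eps$ and
$\|\sqrt{\tilde\rho}\tilde u-\sqrt\rho u\|_{L^2}^2\le2e+\eps$.

Now iterate, with $4^{-q}\eps$ in place of $\eps$ at step $q\ge1$. The flows
$(\rho_q,u_q)$ have uniformly bounded densities and form a Cauchy sequence for
$d$, and $\sqrt{\rho_q}u_q$ is a Cauchy sequence in $C([0,T];L^2)$. In
particular every continuous function of $\rho_q$ converges in $C([0,T];L^s)$
for all $s<\infty$. By the last bound of Lemma \ref{lem:drop} and the
Borel-Cantelli lemma, the limit $\hat\rho(t)$ is positive almost everywhere.
So the limit of $\sqrt{\rho_q}u_q$ has the form $\sqrt{\hat\rho}\,\hat u$.
These strong convergences let us pass to the limit in (\ref{G}), in each term of
(\ref{NS}), and in $\cE$, $\cB$ and $\cH$. Since $e_q$ and $\cC(f_q)$ tend to
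zero uniformly, the limit is a weak solution and $\hat\cH=\cH_*$.
\end{proof}

\step{Step 3: Proof of Theorem \ref{thm:h}.}
The two conditions pass to the limit, so they are necessary. Conversely, extend
$m$ smoothly to negative times with constant mean $\bar m$, and extend $\rho$ by
the continuity equation. Then $\rho$ has constant mean $\bar\rho$ and is
positive on some $[-t_0,T]$. Let $\theta(t)\in[0,1]$ be smooth, zero near
$-t_0$ and one on $[0,T]$. The density and momentum
\[
\bar\rho+\theta(\rho-\bar\rho),\qquad
\bar m+\theta(m-\bar m)-\theta'\na\Delta^{-1}(\rho-\bar\rho)
\]
define a flow on $[-t_0,T]$ whose force is bounded and vanishes near $-t_0$.
Hence (\ref{sub}), with initial time $-t_0$, holds for some $\cH_*$ that is
constant on $[0,T]$. Apply Lemma \ref{lem:iter} with $\eps=1/n$ and restrict the
solutions to $[0,T]$. They are entropy solutions, and $\cN$ is bounded because
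$\cE\le\cH_*$ and $d\le1$. \qed

\step{Step 4: Proof of Theorem \ref{thm:inst}.}
With fixed data, the energy of the droplets must be taken from the flow itself.
We use a converging flow that is brought to rest in a growing core, as in Noh's
implosion problem \cite{Noh}. Theorem \ref{thm:inst} follows from Lemma
\ref{lem:iter}, with $\eps=1/n$, and the next lemma.

\begin{lemma}
For some $T,\delta>0$ there is a flow with $\frac12\le\rho\le2$, $f\not\equiv0$
and initial data $(1,u_o)$, $u_o\in L^{2+\delta}$, which satisfies (\ref{sub})
with $\cH_*\equiv\cH(0)$.
\end{lemma}

\begin{proof}
Let $K\ge1$, $a\in[5/4,3/2)$ and $\sigma=3-2a$. In this proof constants do not
depend on $K$ or $a$. Let $r=|x|$, and let $\zeta(r)$ be a cutoff equal to $1$
for $r\le1/8$ and to $0$ for $r\ge1/4$. Set
\[
u_o=-\zeta r^{-a}\frac xr,\qquad u_1=-\dv\big(u_o\otimes u_o-\St_o\big)
\quad(x\ne0),
\]
where $\St_o$ is the viscous stress of $(1,u_o)$. Then $u_o\in L^{2+\delta}$ for
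small $\delta$, and $|\na^iu_1|\le Cr^{-1-2a-i}$. Fix smooth functions
$\Psi,\Upsilon$ on $[0,\infty)$, vanishing on $[1,\infty)$, with
\[
\Psi(z)=1-z^2\ \text{ on }[0,\tfrac12],\qquad\Psi'\le0,\qquad
\Upsilon(0)=1,\qquad\int_0^1z\Upsilon\,dz=0 .
\]
Put $L=(Kt)^{1/(1+a)}$, $z=(L/r)^{1+a}$ and
\[
m=\Psi(z)u_o+t\Upsilon(z)u_1,\qquad\rho=1-\int_0^t\dv m .
\]
Define $T$ by requiring $z=1/4$ at $t=T$, $r=1/8$. In the core $r\le L$ we have
$m=0$ and $\int_0^tm=-K^{-1}x\int\Psi$, so $\rho=1+3K^{-1}\int\Psi$. Thus
$(\rho,m)$ is smooth for $t>0$, and $f=0$ in the core. By symmetry $\int m=0$.

For $r\ge L$ we have $t=zr^{1+a}/K$, whence
$|\na^i(\rho-1)|\le Czr^{-i}/K$. For large $K$ it follows that
$\frac12\le\rho\le2$ and $|\na^i(u-u_o)|\le Czr^{-a-i}$ for $i\le2$. As $a\ge1$,
\begin{gather*}
\dv(\rho u\otimes u)+\na p-\dv\St=-u_1+O(zr^{-1-2a}),\\
\pa_tm=Kr^{-1-a}\Psi'(z)u_o+u_1+O(zr^{-1-2a}).
\end{gather*}
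Hence $f=F(t,r)\,x/r$, where $F=0$ unless $L<r<1/4$, and there
\[
F=r^{-1-2a}\big(-K\zeta\Psi'(z)+O(z)\big).
\]

\emph{The cost.} For large $K$ and $r\le1/8$ we have $F\ge Kzr^{-1-2a}>0$ when
$z\le1/2$, and $F\ge-Cr^{-1-2a}$ when $1/2\le z\le1$. In
$I(r)=\int_r^{1/8}F(t,s)s^2ds$, the range $1/4\le z\le1/2$ contributes at least
$cKL^{2-2a}$, and any part of the range $z\ge1/2$ at least $-CL^{2-2a}$. We fix
$K$ so large that $I\ge0$ on $[0,1/8]$. For $\phi\in\cK$, the function
$\bar\phi(r)=\int_{S^2}\phi(r\omega)\cdot\omega\,d\omega$ satisfies
$\bar\phi(0)=0$ and $\bar\phi'\le4\pi$. So
\[
\int_{r<1/8}f\cdot\phi=\int_0^{1/8}I\bar\phi'\,dr\le4\pi\int_0^{1/8}Fr^3dr
\le CK\int_L^\infty zr^{2-2a}dr\le CKL^\sigma .
\]
For $r\ge1/8$ we have $|f|\le CKL^{1+a}$. By Lemma \ref{lem:cost}(i) we conclude
that $\cC(f)\le CKL^\sigma$.

\emph{The energy.} The kinetic energy initially in the core is
$2\pi L^\sigma/\sigma$, and none is left at time $t$. The internal energy of the
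core and the energy outside it change by at most
$CL^3+C\int_{r>L}zr^{-2a}dx\le CL^\sigma$. For $r\ge L$,
\[
|\na\rho|\le Cz/r,\quad|\pa_t\na^i\rho|\le Cr^{-1-a-i},\quad
|\na u|\le Cr^{-1-a},\quad|\pa_t\na u|\le CKr^{-2-2a}.
\]
Up to the dissipation terms, $\cZ$ equals
\begin{equation}\label{Z}
\frac12\int|\na\psi(\rho)|^2-\int h(\rho)\dv u .
\end{equation}
So $|\cZ'|$ and both dissipation rates are at most
$CK\int_{r>L}r^{-2-2a}dx\le CKL^{1-2a}$. Since $K\,dt=(1+a)L^adL$, their
integrals over $(0,t)$ are at most $CL^{2-a}\le CL^\sigma$. Continuity at $t=0$
follows by dominated convergence. Thus $(\rho,u)$ is a flow, and
\[
e(t)=\cH(0)-\cH(t)\ge(2\pi/\sigma-C)L^\sigma .
\]
For $\sigma$ small enough, $\cC(f)<2e$.
\end{proof}

\section{Proof of Lemma \ref{lem:drop}}\label{sec:drop}

We work on $[\tau,T]$, where the given flow is smooth and $\rho\ge c>0$. All
estimates are uniform in $t$. We choose, in this order, a small length $\ell$, a
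large integer $n$ and a large number $\Lambda$. The symbol $o(1)$ refers to
$\Lambda\to\infty$. The remaining parameters are
\[
s=\Lambda^{-22},\qquad\lambda=s^{-3/2}=\Lambda^{33},\qquad P=\Lambda^{23},\qquad
k=300,\qquad\kappa=\Lambda^{-k}.
\]
The droplets will have radius $s$ and speed of order $\lambda$, and the density
in the channels will be of order $\kappa$.

\step{Step 1: The stress as an average over oscillators.}
Let $\Phi_t$ be the flow map of $u$, with $\Phi_\tau=\mathrm{id}$. By Nash's
lemma \cite{N} (see also \cite{DaS}), on a compact set of positive definite
matrices one can write $A=\sum_ja_j(A)^2\xi_j\otimes\xi_j$, with finitely many
unit vectors $\xi_j$ and smooth $a_j$. Hence
\[
\det\na\Phi_t\;(\na\Phi_t)^{-1}M(t,\Phi_t)(\na\Phi_t)^{-T}
=\sum_ja_j(t,y)^2\,\xi_j\otimes\xi_j .
\]
For $\theta\in\R/2\pi\mathbb Z$, with normalized measure $d\theta$, set
\[
\Gamma_j(t,y,\theta)=\Phi_t(y+\ell\xi_j\cos\theta),\qquad
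\omega_j(t,y)=\sqrt2\,\vartheta(t)a_j(t,y)/\ell .
\]
Define $M_\ell$ by its action on continuous matrix fields $A$:
\[
\int M_\ell:A\,dx=\sum_j\iint\omega_j^2\,
\pa_\theta\Gamma_j\otimes\pa_\theta\Gamma_j:A(\Gamma_j)\,dy\,d\theta .
\]
A change of variables shows that $M_\ell$ is obtained from $\vartheta^2M$ by
replacing $a_j^2$ with
$\int2\sin^2\theta\,a_j^2(t,y-\ell\xi_j\cos\theta)\,d\theta$. So we can fix
$\ell<1/4$ with $M_\ell$ as close to $\vartheta^2M$ in $C^1$ as we wish.
Integration by parts in $\theta$ gives
\begin{equation}\label{divM}
\int\dv M_\ell\cdot\phi\,dx=\sum_j\iint\omega_j^2\,\pa_\theta^2\Gamma_j\cdot
\phi(\Gamma_j)\,dy\,d\theta .
\end{equation}

\step{Step 2: The droplets.}
Divide $\T^3$ into cubes $Q$ of side $1/n$ and center $y_Q$. For each index
$b=(j,Q,i)$, $1\le i\le n$, choose $y_b\in Q$ so that the segments
$\Sigma_b=y_b+[-\ell,\ell]\xi_j$ are pairwise disjoint. This is possible in
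dimension three, since each earlier segment excludes only a null set of
positions. Put
\[
\theta_b(t)=\frac{2\pi i}n+\lambda\int_\tau^t\omega_j(t',y_Q)\,dt',\qquad
X_b(t)=\Gamma_j(t,y_b,\theta_b(t))\in\Phi_t(\Sigma_b).
\]
For $t\le2\tau$, $X_b$ is a trajectory of $u$. For all $t$,
\[
\dot X_b=\lambda\,\omega_j(t,y_Q)\,\pa_\theta\Gamma_j+O(1),\qquad
\ddot X_b=\lambda^2\omega_j(t,y_Q)^2\,\pa_\theta^2\Gamma_j+O(\lambda).
\]
Fix $0\le\zeta\in C_c^\infty(B(0,1))$ with $\int\zeta^k=1$, and set
\[
\rho_b=n^{-4}\zeta^k\Big(\frac{x-X_b}s\Big),\qquad F=\sum_b\rho_b\ddot X_b .
\]
Each droplet has mass $n^{-4}\lambda^{-2}$. For fixed $t$ and $j$, the cells
$Q\times[\theta_b,\theta_b+2\pi/n)$ have measure $n^{-4}$ and tile the domain of
integration in (\ref{divM}). Also $y\mapsto\Gamma_j(t,y,\theta)$ is a
diffeomorphism with Jacobian bounded below. Comparing sums and integrals cell by
cell, we obtain
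\begin{gather*}
\Big|\int(F-\dv M_\ell)\cdot\phi\Big|\le\Big(\frac Cn+o(1)\Big)\|\phi\|_\infty
+C\int\osc_{B(x,C/n)}\phi\,dx,\\
\Big|\sum_b\int\rho_b|\dot X_b|^2-\int\tr M_\ell\Big|\le\frac Cn+o(1),
\end{gather*}
with $C$ independent of $n$. By Lemma \ref{lem:cost}(i),(ii), for any $\eps'>0$
we can fix $\ell$ and then $n$ so that, for large $\Lambda$,
\begin{equation}\label{riem}
\cC(F-\vartheta^2\dv M)+\Big|\int F\Big|
+\Big|\sum_b\int\rho_b|\dot X_b|^2-\vartheta^2\int\tr M\Big|\le\eps',
\end{equation}
and $\rho_b\le\sup\rho$. From now on constants may depend on $\ell$ and $n$.

\step{Step 3: Opening the channels.}
Mollifying a truncated logarithm of the distance to $\bigcup\Sigma_b$, we find a
smooth $\eta_0$ with values in $[0,1]$, equal to $0$ within distance
$\Lambda^{-21}$ of the segments and to $1$ beyond distance $\Lambda^{-20}$, with
$|\na^i\eta_0|\le C\Lambda^{21i}$ and $\int|\na\eta_0|^2\le C/\log\Lambda$. Let
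$\eta=\eta_0\circ\Phi_t^{-1}$, and let $\cT(t)$ be the support of $1-\eta$. Then
\begin{equation}\label{cap}
|\cT|\le C\Lambda^{-40},\qquad\int|\na\eta|^2=o(1).
\end{equation}
For large $\Lambda$ the balls $B_b=B(X_b,s)$ are disjoint and lie in
$\{\eta=0\}$. The pair
\[
\rho^\sharp=(1+c_0)\rho\eta^k+\sum_b\rho_b,\qquad
m^\sharp=(1+c_0)\rho\eta^ku+\sum_b\rho_b\dot X_b
\]
solves the continuity equation. We choose the constant $c_0=O(\Lambda^{-40})$
so that $\int\rho^\sharp=\int\rho$. Let $\mu_0(t)\in[0,1]$ be smooth, equal to
$1$ near $\tau$ and to $0$ for $t\ge2\tau$. With $\mu=\kappa+(1-\kappa)\mu_0^k$
and $J=\na\Delta^{-1}(\rho^\sharp-\rho)$, set
\[
\tilde\rho=\mu\rho+(1-\mu)\rho^\sharp,\qquad
\tilde m=\mu m+(1-\mu)m^\sharp+\mu'J .
\]
This pair is smooth, solves the continuity equation and equals $(\rho,m)$ near
$t=\tau$. We have $c\mu\le\tilde\rho\le\sup\rho+o(1)$, and
$\tilde\rho-\rho=o(1)$ in $C^2$ outside $\cT$. Its velocity is
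\begin{equation}\label{v}
\tilde u=u+v,\qquad v=\frac{\mu'}{\tilde\rho}J
+\sum_b\frac{(1-\mu)\rho_b}{\tilde\rho}(\dot X_b-u).
\end{equation}
Let $U(t)=\bigcup B_b$ for $t\ge2\tau$, and $U(t)=\emptyset$ for $t<2\tau$. Let
$\pa$ denote a derivative in $t$ or $x$. The inequality
$y^{k-i}\le\Lambda^i(y^k+\kappa)$, $y\ge0$, gives
$|\mu^{(i)}|\le C\Lambda^i\mu$ for $i\le3$, and
\begin{equation}\label{log}
|\pa^i\tilde\rho|+(1-\mu)|\pa^i\rho_b|\le CP^i\tilde\rho\qquad\text{outside }U,
\quad i\le2 .
\end{equation}
In $U$ the same bound holds for space derivatives, and a time derivative costs
an additional factor $\lambda$.

\step{Step 4: Estimates outside $U$.}
For $t\ge2\tau$ we have $v=0$ outside $U$. Let $t<2\tau$. The functions
$\rho^\sharp-\rho$, $m^\sharp-m$ and $P^{-1}\pa(\rho^\sharp-\rho)$ are bounded by
$C(1_\cT+\Lambda^{-40})$, and $\pa_tJ=-\na\Delta^{-1}\dv(m^\sharp-m)$. Elliptic
estimates and $W^{1,4}\subset L^\infty$ give
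\[
\|J\|_\infty\le C\Lambda^{-10},\qquad\|\pa J\|_{2}\le C\Lambda^{-20},\qquad
\|\pa\na J\|_{4/3}\le C\Lambda^{-7}.
\]
By (\ref{log}), $|\pa^i(\mu'/\tilde\rho)|\le C\Lambda^3(1+P^i1_\cT)$ for $i\le2$.
Since $|\dot X_b-u|\le Cs$ on $B_b$, the derivatives of order $i\le2$ of the sum
in (\ref{v}) are $O(sP^i)$, on a set of volume $O(s^3)$. Therefore, outside $U$
and for all $t$,
\[
\|v\|_\infty\le C\Lambda^{-7},\qquad\|\pa v\|_2\le C\Lambda^{-4},\qquad
\|\pa\na v\|_1\le C\Lambda^{-1},
\]
while $\|\pa\log\tilde\rho\|_2\le C\Lambda^3$ and
$\|\pa\log\tilde\rho-\pa\log\rho\|_1=o(1)$. It follows that
\[
\pa\tilde u,\quad\tilde u\cdot\na\tilde u,\quad\pa\na\tilde u,\quad
\pa\log\tilde\rho,\quad\pa\log\tilde\rho\otimes\na\tilde u
\]
differ from the same expressions for $(\rho,u)$ by $o(1)$ in
$L^1(\T^3\setminus U)$. Each term of $\tilde f$ and of
$\pa_t(h(\tilde\rho)\dv\tilde u)$ is one of these expressions times a bounded
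continuous function of $\tilde\rho$. So, outside $U$,
\begin{equation}\label{out}
\|\tilde f-f\|_1+\|\pa_t(\tilde h\dv\tilde u-h\dv u)\|_1+\|\tilde G-G\|_2
+\|\sqrt{\tilde\rho}\tilde u-\sqrt\rho u\|_2=o(1),
\end{equation}
where $\tilde h=h(\tilde\rho)$.

\step{Step 5: Estimates in $U$.}
In $B_b$, for $t\ge2\tau$, we have $\tilde\rho=\kappa\rho+(1-\kappa)\rho_b$ and
\[
\tilde u=\dot X_b+q(u-\dot X_b),\qquad q=\kappa\rho/\tilde\rho\le1 .
\]
By (\ref{log}), $|\na\tilde u|\le C\lambda Pq$ and
$|\pa\na\tilde u|\le C\lambda^2P^2q$. Since $\tilde h\le C\tilde\rho^{2/3}$ and
$\tilde\rho\ge c\kappa$, we have $\tilde hq\le C\kappa^{2/3}$. Hence
\[
|\dv\tilde\St|+|\tilde G|^2+|\pa_t(\tilde h\dv\tilde u)|
\le C\kappa^{2/3}\lambda^2P^2=C\Lambda^{-88}.
\]
Next,
\[
\tilde\rho\tilde u\otimes\tilde u=(1-\kappa)\rho_b\dot X_b\otimes\dot X_b
+\kappa\rho u\otimes u-\kappa\rho(1-q)(u-\dot X_b)\otimes(u-\dot X_b),
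\]
so $\pa_t\tilde m+\dv(\tilde\rho\tilde u\otimes\tilde u)
=\rho_b\ddot X_b+O(\kappa\lambda^2P)$. Finally
$\int_U|\na p(\tilde\rho)|\le CPs^3$, $\int_U|\tilde m|\le C\lambda s^3$ and
$\sqrt{\tilde\rho}\tilde u=\sqrt{\rho_b}\dot X_b+O(\sqrt\kappa\lambda)$.

For $t<2\tau$, both $F$ and $\rho_b|\dot X_b|^2$ are $O(s^3)$ in $L^1$. Together
with (\ref{out}), we obtain on all of $\T^3$ and for all $t$
\begin{equation}\label{all}
\|\tilde f-f-F\|_1+\|\pa_t(\tilde h\dv\tilde u-h\dv u)\|_1+\|\tilde G-G\|_2
+\|\tilde m-m\|_1=o(1).
\end{equation}
Moreover $\|\sqrt{\tilde\rho}\tilde u-\sqrt\rho u\|_2^2$ and $2(\tilde\cE-\cE)$
are both equal to $\sum_b\int\rho_b|\dot X_b|^2+o(1)$.

\step{Step 6: The gradient of the density.}
Since $\alpha>2/3$, for bounded $\varrho$ we have
$\varrho\psi'+\varrho^2|\psi''|+\varrho\varpi'\le C\varrho^{1/6}$.
Outside the balls, $\tilde\rho=\rho\Theta$ with
$\Theta=\mu+(1-\mu)(1+c_0)\eta^k\ge\frac12\max(\mu,\eta^k)$. Let
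$D_t=\pa_t+u\cdot\na$. From $D_t\eta=0$ and $|\mu'|\le C\mu^{1-1/k}$ we get
\[
|D_t\Theta|\le C\Theta^{1-1/k},\qquad
|\na\Theta|+|D_t\na\Theta|\le C\Theta^{1-1/k}|\na\eta| .
\]
As $2/k<1/6$, it follows that on all of $\T^3$
\[
|\na\psi(\rho\Theta)|+|D_t\na\psi(\rho\Theta)|+|\na\varpi(\rho\Theta)|
\le C(1+|\na\eta|).
\]
By (\ref{cap}), these three fields converge in $L^2$ to the same fields for
$\rho$. In particular $\frac d{dt}\int|\na\psi(\rho\Theta)|^2$ converges to
$\frac d{dt}\int|\na\psi(\rho)|^2$.

It remains to replace $\rho\Theta=\mu\rho$ by $\tilde\rho$ in each ball $B_b$.
Let $\varrho$ be either of these two functions, and let
$D_b=\pa_t+\dot X_b\cdot\na$, so that $D_b\rho_b=0$. We have
$|\na\varrho|\le CP\varrho$. The quantity $|D_b\varrho|+P^{-1}|\na D_b\varrho|$
is at most $C\Lambda\varrho$ for $t\le2\tau$, and at most $C\kappa\lambda$ for
$t\ge2\tau$. Since $\varrho\ge c\kappa$ and $\kappa^{1/6}\lambda\le1$,
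\[
|\na\psi(\varrho)|+|\na\varpi(\varrho)|\le CP,\qquad
|D_b\na\psi(\varrho)|\le CP\Lambda .
\]
So $\int_{B_b}(|\na\psi(\varrho)|^2+|\na\varpi(\varrho)|^2)$ and
$\frac d{dt}\int_{B_b}|\na\psi(\varrho)|^2$ are
$O(P^2\Lambda s^3)=O(\Lambda^{-19})$. In view of (\ref{Z}) and (\ref{all}), we
conclude that $d=o(1)$ and $\tilde\cH-\cH=\tilde\cE-\cE+o(1)$.

\step{Step 7: The total momentum.}
By (\ref{riem}) and Steps 3--6, all the bounds of the lemma hold with
$\eps'+o(1)$ in place of $\eps$, but $\int\tilde m$ need not be constant. Define
$Y(t)$ by $Y(\tau)=0$ and $\dot Y\int\rho=\int(m-\tilde m)$, and replace
$(\tilde\rho,\tilde u)$ by
\[
\big(\tilde\rho(t,x-Y),\ \tilde u(t,x-Y)+\dot Y\big).
\]
This is a flow, with the same $\cZ$ and with force
$(\tilde f+\tilde\rho\ddot Y)(t,x-Y)$. We have $|Y|+|\dot Y|=o(1)$ and
$\|\tilde\rho\ddot Y\|_1=|\int\tilde f|\le\eps'+o(1)$. The norms and $\cC$ are
translation invariant, and the fields attached to $(\rho,u)$ and $M$ are
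uniformly continuous. So the bounds persist with $C\eps'+o(1)$, where $C$ is
absolute. Taking $\eps'$ small and then $\Lambda$ large proves the lemma. \qed

\appendix
\section{Proof of Lemma \ref{lem:ren}}\label{app}

We show that
\begin{equation}\label{Rb}
R_\beta=-(\St-p_1I):\na^2\beta(u)\,G/\sqrt h ,
\end{equation}
with the value $0$ on the vacuum. Under either assumption $p_1^2/h\le C\rho$. So
the right side is bounded by $C\|\na^2\beta\|_\infty(|G|^2+\rho)$, and the lemma
follows.

The set $O=\{\rho>0\}$ is open. Locally in $O$, $\rho$ is bounded above and
below, $\rho\in L^\infty(H^1)$, and $\na u=G/\sqrt h\in L^2$ by (\ref{G}).
Hence, locally, $u\in L^2(L^6)$, $m\in L^2(W^{1,3/2})$ and
$\Sigma=\St-pI\in L^2$. Let a subscript $\eps$ denote mollification in $x$, and
put $u^\eps=m_\eps/\rho_\eps$. Poincar\'e's inequality gives
$|\na u^\eps(x)|\le C\eps^{-N}\int_{B(x,\eps)}|\na u|$. So $u^\eps\to u$ in
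$L^2(L^6)$ and $\na u^\eps\rightharpoonup\na u$ in $L^2$, locally in $O$. The
mollified equations give
\[
\pa_t(\rho_\eps\beta(u^\eps))+\dv(m_\eps\beta(u^\eps))
=\na\beta(u^\eps)\cdot(\dv\Sigma_\eps+r_\eps),
\]
where
\[
r_\eps=u^\eps\dv m_\eps+m_\eps\cdot\na u^\eps-(u\dv m+m\cdot\na u)_\eps .
\]
Integrate the term containing $\Sigma_\eps$ by parts. In each resulting product,
every factor other than $\na u^\eps$ converges strongly. So
$\na\beta(u^\eps)\cdot r_\eps\to0$ in distributions, and we obtain (\ref{Rb}) in
$O$. This concludes the proof if there is no vacuum.

Otherwise $h\ge c\rho$ for $\rho\le1$. Let $\theta$ be smooth, equal to $0$ on
$[0,1]$ and to $1$ on $[2,\infty)$, and let $\phi$ be a test function on
$(0,T)\times\Omega$. The function $\theta(\rho/\eps)\phi$ is continuous with
compact support in $O$, its gradient is in $L^2$ and its time derivative is in
$L^1$. Since $\rho\beta(u)$ and $\rho u\beta(u)$ are locally bounded, we may
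test (\ref{Rb}) with it. Because $\pa_t\rho+u\cdot\na\rho=-\rho\dv u$ in $O$,
the terms where a derivative falls on $\theta(\rho/\eps)$ are bounded by
\[
C\Big(\frac{\rho|G|}{\sqrt h}+(\sqrt h|G|+\rho)\frac{|\na\rho|}\rho\Big)
1_{\{\eps\le\rho\le2\eps\}}
\le C\big(\rho+|G|^2+|\na\psi(\rho)|^2\big)1_{\{\eps\le\rho\le2\eps\}}.
\]
Here we used $|\na\rho|/\rho\le C\sqrt\rho\,|\na\psi(\rho)|/h$ and $h\ge c\rho$.
The right side tends to zero in $L^1$, so (\ref{Rb}) holds in
$(0,T)\times\Omega$. \qed

\end{document}
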